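\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwoA}{Theorem 2A}
\newtheorem*{thmtwoB}{Theorem 2B}
\newtheorem*{thmthree}{Theorem 3}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\ee}{\epsilon}
\newcommand{\oo}{\omega}
\newcommand{\ff}{\varphi}
\newcommand{\tr}{\triangle}
\newcommand{\sq}{\Box}
\newcommand{\aem}{\rightsquigarrow}

\title{Symplectic embeddings without folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give short elementary proofs of the two main embedding theorems in
Schlenk's paper \emph{On symplectic folding}. The embedding of the
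ellipsoid $E(1,\dots,1,a)$ into any ball of capacity greater than $a/2+1$ is
obtained from an affine map which wraps a diamond around the $2$-torus. We
then show that long thin ellipsoids and polydiscs asymptotically fill every
connected symplectic manifold of finite volume. Here one explicit map treats
both shapes in all dimensions.
\end{abstract}

\tableofcontents

\section{Introduction}

Only the volume matters when a ball is to be put into a connected manifold by
a volume preserving map. Since Gromov's work \cite{G} we know that symplectic
embeddings meet further obstructions. These obstructions weaken as the domain
becomes long and thin. Schlenk \cite{S1} made this precise for ellipsoids and
polydiscs by developing the symplectic folding of Lalonde and McDuff
\cite{LM}; see also \cite{S2,S3}. Our purpose is to prove his main embedding
theorems from a few formulas, with no folding.

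Give $\CC^n$ the form $\oo_0=\sum dx_i\wedge dy_i$, let $D(a)$ be the open
disc of area $a$, and put
\[
E(a_1,\dots,a_n)=\Big\{\sum_i \frac{\pi|z_i|^2}{a_i}<1\Big\},\qquad
P(a_1,\dots,a_n)=D(a_1)\times\dots\times D(a_n).
\]
The ball and the cube are $B^{2n}(A)=E(A,\dots,A)$ and
$C^{2n}(A)=P(A,\dots,A)$. The question is:

\medskip\noindent
\emph{How much room does an ellipsoid or a polydisc need?}

\medskip\noindent
We keep the numbering of the theorems in \cite{S1}, but rescale so that the
capacity $\pi$ used there becomes $1$. A nearly round ellipsoid needs as large
a ball as it visibly occupies.

\begin{thmone}
If $a_1\le\dots\le a_n\le 2a_1$ and $E(a_1,\dots,a_n)$ symplectically embeds
into $B^{2n}(A)$, then $A\ge a_n$.
\end{thmone}

In \cite{S1} this follows in a few lines from the Ekeland--Hofer capacities,
and we claim no simplification of it. Section~\ref{s:rigidity} records another
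short derivation, which likewise rests on a deep theorem. Our subject is the
two constructive results, Theorems 2A and 3, which account for the length of
\cite{S1}. The first shows that the factor $2$ above cannot be increased.

\begin{thmtwoA}
For $n\ge2$, $a>2$ and $\ee>0$, the ellipsoid $E(1,\dots,1,a)\subset\CC^n$
symplectically embeds into $B^{2n}(\frac a2+1+\ee)$.
\end{thmtwoA}

The proof in \cite{S1} composes five maps and follows a pointwise estimate
through all of them. Traynor's Lagrangian folding \cite{T} is simpler. It
writes the ellipsoid as the product of a square and a triangle and wraps the
square around a torus, but it yields Theorem 2A only for $a\ge4$. We observe
that one gets the theorem for all $a$ by writing the ellipsoid as the product
of a diamond and a rectangle and wrapping the \emph{diamond}. This model and
its shears were used by Latschev, McDuff and Schlenk \cite{LMS} to fill
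$4$-tori by a ball. To pass to higher dimensions we use a case of the
suspension principle of Buse and Hind \cite[Proposition 2.1]{BH1}, which we
prove by a direct computation. Better embeddings than those of Theorem 2A are
known through holomorphic curves \cite{MS} and algebraic geometry
\cite{O,Ev}; we need neither.

The same affine map gives the four-dimensional companions of Theorem 2A.

\begin{thmtwoB}
Let $\ee>0$. For $a>1$, $E(1,a)$ symplectically embeds into
$C^4(\frac{a+1}2+\ee)$. For $a>2$, $P(1,a)$ symplectically embeds into
$B^4(\frac a2+2+\ee)$ and into $C^4(\frac a2+1+\ee)$.
\end{thmtwoB}

(Theorem 2B of \cite{S1} also asserts that $E(1,a)$ does not embed into
$C^4(1)$ when $a>1$. We omit this, since it fails for $a\le2$ by \cite{FM}.)

Now let $(M^{2n},\oo)$ be a connected symplectic manifold of finite volume
$\Vol(M,\oo)=\frac1{n!}\int_M\oo^n$. Let $p_a^E(M,\oo)$ be the supremum of
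$\Vol E(t,\dots,t,ta)/\Vol(M,\oo)$ over all $t>0$ for which this ellipsoid
symplectically embeds into $M$. Define $p_a^P(M,\oo)$ likewise with polydiscs.
The most general result of \cite{S1} is the following.

\begin{thmthree}
$\displaystyle\lim_{a\to\infty}p_a^E(M,\oo)=\lim_{a\to\infty}p_a^P(M,\oo)=1$.
\end{thmthree}

The proof in \cite{S1} fills $M$ by cubes or balls, joins them by arcs, and
fills each piece by multiple folding. Ellipsoids need a separate and longer
construction, since their fibres shrink along the way, and they also need the
algebro-geometric packings of a cube by balls from \cite{MP}. For closed
rational manifolds \cite{BH2} and for compact $4$-manifolds with smooth
boundary \cite{Ed} it is now known that $p_a^E=1$ for large $a$. Those proofs
use much deeper tools, and their conclusion is false for general $M$
\cite[Theorem C]{Ed}.

We keep from \cite{S1} the plan of filling $M$ by standard pieces and joining
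them, and the idea of moving the cube factor of a Lagrangian product while the
simplex factor stays put. Two changes remove the folding. First, we regard the
thin shape as a long thin box times a \emph{fixed} simplex or cube $K$, so no
fibre shrinks. Second, our pieces are copies of $T^n\times K$, in which a
straight box winds around without ever turning. The whole filling is then the
single map \eqref{e:wind}, a shear of Traynor's type followed by a lift. We do
not address the rates of convergence estimated in \cite[Section 4.2]{S1}.

The proofs of Theorems 2A, 2B and 3 use only Darboux's theorem, elementary
differential topology and Moser's argument. The latter says that if the forms
$\oo_t=\oo_0+t\,d\beta$ are nondegenerate and $\iota_{X_t}\oo_t=-\beta$, then
the flow $\chi_t$ of $X_t$ satisfies $\chi_t^*\oo_t=\oo_0$ wherever it exists.

\medskip\noindent
{\bf Conventions.}
Let $T^n=\RR^n/\ZZ^n$. On $\RR^n(q)\times\RR^n(p)$ and on $T^n\times\RR^n$ we
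use the form $\oo_0=\sum dp_i\wedge dq_i$. For $a=(a_1,\dots,a_n)$ define open
subsets of $\RR^n$ by
\begin{gather*}
\sq(a)=\prod_i\,(0,a_i),\qquad
\tr(a)=\Big\{x_i>0,\ \sum_i\frac{x_i}{a_i}<1\Big\},\\
\Diamond(a)=\Big\{\sum_i\frac{2|x_i|}{a_i}<1\Big\},
\end{gather*}
and write ${\bf 1}=(1,\dots,1)$. The following maps are symplectic.
\begin{itemize}
\item[(a)] The rescalings $(q_i,p_i)\mapsto(t_iq_i,\,p_i/t_i)$ of $\RR^{2n}$.
\item[(b)] The maps $(q,p)\mapsto(L^{-T}q,\,Lp+b)$ of $T^n\times\RR^n$, for
$L\in GL(n,\ZZ)$ and $b\in\RR^n$.
\item[(c)] The action-angle map $z_j=\sqrt{p_j/\pi}\,e^{2\pi iq_j}$. It embeds
$T^n\times\tr(a)$ into $E(a)$ and $T^n\times\sq(a)$ into $P(a)$.
\end{itemize}
We write $E(a)\aem X$ if $E(ca)$ symplectically embeds into $X$ for every
$c\in(0,1)$, and similarly for $P(a)$.

\section{Rigidity}\label{s:rigidity}

This section is not used later. It relies on Gromov's two-ball theorem
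\cite[0.3.B]{G}: \emph{if the disjoint union of $B^{2n}(b_1)$ and
$B^{2n}(b_2)$ symplectically embeds into $B^{2n}(A)$, then $b_1+b_2\le A$.}
In dimension four the following deduction is standard, cf.\ \cite{MS}. For
packings by unimodular simplices see \cite{T,MMT}.

\begin{proof}[Proof of Theorem 1]
Put $b=a_n-a_1\le a_1$. If $b=0$, compare volumes. Otherwise, by (c), the
ellipsoid contains $T^n\times\tr(a_1,\dots,a_1,a_n)$. The hyperplane
$\sum p_i=a_1$ cuts this simplex into $\tr(a_1{\bf 1})$ and a simplex whose
edges at the vertex $a_1e_n$ are $be_n$ and $a_1(e_i-e_n)$, $i<n$. The second
simplex is the image of $\tr(a_1,\dots,a_1,b)\supset\tr(b{\bf 1})$ under a map
$p\mapsto Lp+a_1e_n$ with $L\in GL(n,\ZZ)$. By (b) and Lemma~\ref{l:products}
below, the ellipsoid therefore contains disjoint balls of capacities $ca_1$
and $cb$ for every $c<1$. Hence $A\ge a_1+b=a_n$.
\end{proof}

\section{Flexibility}

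\subsection{Lagrangian products}

The two lemmas of this subsection are known; see \cite{T}, \cite{S1} and
\cite[Lemma 4.1]{LMS}. We include their proofs.

\begin{lemma}\label{l:disc}
Let $a,\ee>0$. There is a symplectic embedding $z\mapsto(q,p)$ of $D(a)$ into
$\RR^2$ satisfying {\rm(i)}, and there is one satisfying {\rm(ii)}:
\begin{itemize}
\item[\rm(i)] $0<q<1$ and $0<p<\pi|z|^2+\ee$;
\item[\rm(ii)] $2|q|<\pi|z|^2+\ee$ and $0<p<1$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\delta=\ee/2$ and fix an integer $J\ge a/\delta$. Let $R_j$ be the open
rectangle obtained by writing $(j+1)\delta$ for $\pi|z|^2+\ee$ in (i) or (ii).
It has area $(j+1)\delta$. So we can successively choose smooth closed discs
$G_j\subset R_j$ of area $j\delta$, $1\le j\le J$, each containing the
previous one in its interior. Let $f\colon\overline{D(J\delta)}\to G_J$ be an
orientation preserving diffeomorphism which maps each $\overline{D(j\delta)}$
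onto $G_j$, and write $f^*\oo_0-\oo_0=d\beta$.

By Stokes' theorem, $\beta$ has integral zero over each circle
$\partial D(j\delta)$. After subtracting an exact form, $\beta$ vanishes on
the tangent vectors of these circles. Moser's vector field is then tangent to
the circles, so $f\circ\chi_1$ is symplectic and still maps
$\overline{D(j\delta)}$ onto $G_j$. A point with
$(j-1)\delta\le\pi|z|^2<j\delta$ is sent into $R_j$, and
$(j+1)\delta\le\pi|z|^2+\ee$.
\end{proof}

\begin{lemma}\label{l:products}
For every $a=(a_1,\dots,a_n)$,
\[
E(a)\aem\sq({\bf 1})\times\tr(a),\qquad
P(a)\aem\sq({\bf 1})\times\sq(a),\qquad
E(a)\aem\Diamond(a)\times\sq({\bf 1}).
\]
\end{lemma}

\begin{proof}
Given $c<1$, choose $\ee$ with $c+\ee\sum 1/a_i<1$. Apply Lemma~\ref{l:disc}
in each coordinate, using (i) for the first two claims and (ii) for the third.
\end{proof}

\subsection{Wrapping in four dimensions}

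\begin{proposition}\label{p:four}
For every $a>0$,
\[
E(a,1)\aem B^4\big(\tfrac a2+1\big)\cap P\big(\tfrac{a+1}2,1\big),\qquad
P(a,1)\aem B^4\big(\tfrac a2+2\big)\cap P\big(\tfrac a2+1,2\big).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{l:products} and (a), the shape almost embeds, in the sense of
$\aem$, into $W\times\sq(\frac a2,b)$, where
\[
\begin{array}{lll}
W=\{|q_1|+2|q_2|<1\}, & b=1 & \text{for the ellipsoid},\\[2pt]
W=\{|q_1|<1,\ |q_2|<\frac14\}, & b=2 & \text{for the polydisc}.
\end{array}
\]
Map this product to $T^2\times\RR^2$ by
\begin{equation}\label{e:diamond}
(Q_1,Q_2;\,P_1,P_2)=
\Big(q_1,\ q_2+\frac{q_1}2\,;\ \ p_1+\frac{b-p_2}2,\ p_2\Big).
\end{equation}
This map is symplectic, since the terms $\mp\frac12\,dp_2\wedge dq_1$ cancel.

Suppose two points have the same image. Their $p$-coordinates agree, and the
difference $d\in2W$ of their $q$-coordinates satisfies $d_1\in\ZZ$ and
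$d_2+d_1/2\in\ZZ$. We have $|d_1|<2$ and $|d_2|<1$. If $|d_1|=1$, then
$|d_2|\ge\frac12$, which is impossible in $2W$. So $d_1=0$, and then $d_2=0$.
Thus \eqref{e:diamond} is an embedding. On its image,
\[
0<P_1<\frac{a+b}2,\qquad 0<P_2<b,\qquad
P_1+P_2=p_1+\frac{b+p_2}2<\frac a2+b .
\]
It remains to compose with the action-angle map (c).
\end{proof}

After rescaling, this proves Theorem 2B, and Theorem 2A for $n=2$.

\subsection{Higher dimensions}

The next lemma is a case of \cite[Proposition 2.1]{BH1}; compare also
\cite[Lemma 2.1]{O}. The map in the proof is the usual lift of an exact
symplectic map to a circle bundle.

\begin{lemma}\label{l:suspend}
If $E=E(a_1,a_2)$ symplectically embeds into $B^4(A)$, then
$E(a_1,a_2,A,\dots,A)$ symplectically embeds into $B^{2n}(A)$.
\end{lemma}

\begin{proof}
Let $\ff\colon E\to B^4(A)$ be the embedding, and let
$\lambda=\frac12\sum(x_i\,dy_i-y_i\,dx_i)$ in any dimension. As $E$ is convex,
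$\ff^*\lambda=\lambda+dS$ for a function $S$. For $\zeta\in B:=B^{2n-4}(A)$
put $r=1-\pi|\zeta|^2/A$. The diffeomorphism
$\kappa(w,\zeta)=(\sqrt r\,w,\zeta)$ of $\CC^2\times B$ maps $E\times B$ onto
$E(a_1,a_2,A,\dots,A)$ and $B^4(A)\times B$ onto $B^{2n}(A)$. Moreover
$\kappa^*\lambda=r\lambda_w+\lambda_\zeta$. The embedding
\[
\Psi\colon E\times B\to B^4(A)\times B,\qquad
\Psi(w,\zeta)=\big(\ff(w),\,e^{2\pi iS(w)/A}\,\zeta\big)
\]
preserves $r$ and satisfies
\[
\Psi^*(r\lambda_w+\lambda_\zeta)
=r(\lambda_w+dS)+\lambda_\zeta+(1-r)\,dS
=r\lambda_w+\lambda_\zeta+dS .
\]
Hence $\kappa\circ\Psi\circ\kappa^{-1}$ is symplectic.
\end{proof}

\begin{proof}[Proof of Theorem 2A]
Let $A=\frac a2+1+\ee$. By Proposition~\ref{p:four} and
Lemma~\ref{l:suspend}, $B^{2n}(A)$ contains a symplectic image of
$E(a,1,A,\dots,A)\supset E(a,1,\dots,1)$.
\end{proof}

\section{Packings}

We now prove Theorem 3. Of the previous section we need only
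Lemma~\ref{l:products}. If $M$ has a boundary, we replace it by its interior.

Let $K\subset\RR^n$ be the closure of $\tr({\bf 1})$ when we deal with
ellipsoids, and the closure of $\sq({\bf 1})$ when we deal with polydiscs.
Denote its volume by $|K|$, and write $p=(p_1,p')\in\RR\times\RR^{n-1}$.
For $m\in\NN$ put
\[
K_*=\bigcup_{j=0}^{m-1}(K+2je_1),\qquad C=K+[0,2m-2]\,e_1,
\]
and define compact subsets of $T^n\times\RR^n$ by
\[
Y=T^n\times K_*,\qquad Z=Y\cup\big(\{0\}\times C\big).
\]
So $Y$ is a row of $m$ disjoint \emph{blocks} $T^n\times K$, and $Z$ is
obtained by joining them inside one fibre. We first fill most of $M$ by $Y$.
We then embed a neighbourhood of $Z$, and finally we wind a thin shape through
this neighbourhood.

\subsection{Filling by equal blocks}

The first half of the next proof follows \cite[Remark 1.5.G]{MP}. The second
half uses the classical Freudenthal--Kuhn triangulation of the cube.

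\begin{lemma}\label{l:blocks}
Let $\ee>0$. After multiplying $\oo$ by a positive constant, we can find
$m\in\NN$ with $m|K|>(1-\ee)\Vol(M,\oo)$ and a symplectic embedding of a
neighbourhood of $Y$ into $M$.
\end{lemma}

\begin{proof}
Each of the following steps loses an arbitrarily small fraction of the volume.
Cover $M$ by open balls $B_1,B_2,\dots$ whose closures are closed balls in
Darboux charts. The open sets $B_i\setminus\bigcup_{j<i}\overline{B_j}$ are
disjoint and their union has full measure. Keep finitely many of them, and lay
a grid of the same small mesh in each. This almost fills $M$ by finitely many
disjoint Darboux cubes of equal size.

By Lemma~\ref{l:products} and (a), each cube is almost filled by a polydisc
$P(t{\bf 1})$, and hence, by (c), by $T^n\times\sq(t{\bf 1})$. In the
ellipsoid case we further cut $\sq(t{\bf 1})$ into the $n!$ simplices
\[
\{t>p_{\sigma(1)}>\dots>p_{\sigma(n)}>0\},\qquad\sigma\in S_n .
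\]
Each of them is the image of $\tr(t{\bf 1})$ under an element of $GL(n,\ZZ)$,
namely $p_{\sigma(i)}=x_i+\dots+x_n$. By (b), in both cases $M$ is almost
filled by disjoint copies of $T^n\times\Int(tK)$.

For $t'$ slightly less than $t$, each copy contains a neighbourhood of a
translate of $T^n\times t'K$. Now substitute $t'p$ for $p$ and divide $\oo$ by
$t'$.
\end{proof}

\subsection{Joining the blocks}

We shall twice use that a local diffeomorphism which is injective on a compact
set is an embedding on a neighbourhood of that set.

\begin{lemma}\label{l:join}
Let $n\ge2$. If a neighbourhood of $Y$ symplectically embeds into $M$, then so
does a neighbourhood of $Z$.
\end{lemma}

\begin{proof}
Let $\ff$ be the given embedding, and put $I=[0,2m-1]\,e_1$.

\medskip\noindent
{\bf Step 1.} \emph{A neighbourhood of $Y'=Y\cup(\{0\}\times I)$ embeds.}
This is the standard way of joining charts along arcs, also used in
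\cite{S1}. The set $Y'$ consists of $Y$ and the segments
$J_j=\{0\}\times[2j-1,2j]\,e_1$, $1\le j<m$, which meet $Y$ only in their
endpoints.

Since $n\ge2$, each block has arbitrarily small open neighbourhoods which
remain connected when the block is removed. As $M$ is connected, so is
$M\setminus\ff(Y)$. By general position, there are disjoint embedded arcs
$\gamma_j\colon J_j\to M$ which agree with $\ff$ near their endpoints and meet
$\ff(Y)$ only in those endpoints. Choose linear symplectic maps
$L_x\colon\RR^{2n}\to T_{\gamma_j(x)}M$, smooth in $x\in J_j$, which send
$\partial_{p_1}$ to $\dot\gamma_j$ and equal $d\ff_x$ near the endpoints. This
is possible because $Sp(2n,\RR)$ acts transitively on nonzero vectors, with
connected stabilizers.

Take a Riemannian metric on $M$ for which $\ff$ is an isometry near the
endpoints. For $x\in J_j$ and small $\xi\perp\partial_{p_1}$ put
$\psi(x+\xi)=\exp_{\gamma_j(x)}(L_x\xi)$. Near the endpoints $\psi=\ff$, so we
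may extend $\psi$ by $\ff$ near $Y$. Then $\psi$ is a smooth embedding of a
neighbourhood of $Y'$.

The closed form $\tau=\psi^*\oo-\oo_0$ vanishes near $Y$ and at every point of
$J_j$. The Poincar\'e lemma for the homotopy $x+\xi\mapsto x+t\xi$ gives a
primitive $\beta$ of $\tau$ near $J_j$. It vanishes on $J_j$ and near the
endpoints, so we may extend it by zero near $Y$. The forms $\oo_0+t\tau$ are
nondegenerate near $Y'$, and Moser's vector field vanishes on $Y'$. Its flow
therefore exists up to time $1$ near $Y'$, and $\psi\circ\chi_1$ is a
symplectic embedding of an open neighbourhood $U$ of $Y'$.

\medskip\noindent
{\bf Step 2.} \emph{A neighbourhood of $Z$ embeds into $U$.}
Choose $\delta>0$ so that the open $\delta$-neighbourhood $V$ of $K_*\cup I$
in $\RR^n$ satisfies $\{0\}\times V\subset U$. The contractions
$(p_1,p')\mapsto(p_1,tp')$, $0\le t\le1$, map $K_*\cup I$ into itself, and
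hence also $V$. Let $\rho\colon\RR^n\to[0,1]$ be smooth, equal to $0$ near
$K_*$ and equal to $1$ outside $V$. Consider the flow of the vector field
$-\rho(p)\,(0,p')$.

A trajectory which has entered $V$ stays there. Along a trajectory which
starts in $C$ and has not yet entered $V$, the quantity $|p'|$ is at least
$\delta$ and decays like $e^{-t}$. So for large $T$ the time-$T$ map $g$ sends
$C$ into $V$. It is a diffeomorphism of $\RR^n$ and is the identity near
$K_*$.

Near $\{0\}\times C$, where $q$ is a small vector, define
\[
G(q,p)=\big(dg(p)^{-T}q,\ g(p)\big).
\]
This map preserves $\sum q_i\,dp_i$ and so is symplectic. It is the identity
when $p$ is near $K_*$, so it extends by the identity to a neighbourhood of
$Y$. It is injective on $Z$, and $G(Z)\subset Y\cup(\{0\}\times V)\subset U$.
Hence it embeds a neighbourhood of $Z$ into $U$.
\end{proof}

\subsection{Wrapping a thin box through the blocks}

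In the next proof a thin box winds around $T^n$ and covers it exactly once.
At that moment the box is back at $0\in T^n$. There we lift it quickly to the
next block, and it starts again.

\begin{lemma}\label{l:wind}
Let $n\ge2$ and let $U$ be a neighbourhood of $Z$. For all large $k\in\NN$,
the set
\[
X_k=\sq\Big(mk^{n-1}-1,\ \frac1k,\dots,\frac1k\Big)\times\Int K
\]
symplectically embeds into $U$.
\end{lemma}

\begin{proof}
Put $N=k^{n-1}$ and $v=(k^{-1},k^{-2},\dots,k^{-(n-1)})$. Choose a smooth
nondecreasing function $h\colon\RR\to\RR$ with
\[
h=0\ \text{ on }\ [0,N-\tfrac1k],\qquad h(s+N)=h(s)+2 .
\]
Write $q=(s,u)\in\RR\times\RR^{n-1}$ and define
$\Phi\colon X_k\to T^n\times\RR^n$ by
\begin{equation}\label{e:wind}
\Phi(s,u;\,p_1,p')=\big(s,\ u+sv\,;\ \ p_1-v\cdot p'+h(s),\ p'\big).
\end{equation}

\emph{$\Phi$ is symplectic.} In $\Phi^*\oo_0$ the terms
$\mp(v\cdot dp')\wedge ds$ cancel, and $dh\wedge ds=0$.

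\emph{$\Phi$ is injective.} Suppose that $(s,u;p)$ and
$(\tilde s,\tilde u;\tilde p)$ have the same image. Then $p'=\tilde p'$, the
number $l=s-\tilde s$ is an integer, and
\[
u_i-\tilde u_i+lk^{-i}\in\ZZ,\qquad 1\le i\le n-1 .
\]
If $k^{i-1}$ divides $l$, this gives $u_i-\tilde u_i\in\frac1k\ZZ$. Since
$|u_i-\tilde u_i|<\frac1k$, it follows that $u_i=\tilde u_i$ and that $k^i$
divides $l$. By induction, $u=\tilde u$ and $l=jN$ for some $j\in\ZZ$. Now
$\tilde p_1-p_1=h(s)-h(\tilde s)=2j$, while $|\tilde p_1-p_1|<1$. So $j=0$ and
the two points coincide.

\emph{The image lies in $U$.} On $X_k$ we have $0\le h(s)\le2m-2$, and the
$\RR^n$-component of $\Phi$ is $p+h(s)e_1+O(1/k)$. If $h(s)$ is an even
integer, then $p+h(s)e_1\in K_*$, so the image point is within $O(1/k)$ of
$Y$. Otherwise $s=jN-\sigma$ with $j\in\ZZ$ and $0<\sigma<\frac1k$. Since
$Nv\in\ZZ^{n-1}$, the $T^n$-component is then
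$(-\sigma,\,u-\sigma v)=O(1/k)$, so the image point is within $O(1/k)$ of
$\{0\}\times C$. The implied constants depend only on $n$, and $Z$ is compact.
\end{proof}

\subsection{Asymptotic packings}

\begin{proof}[Proof of Theorem 3]
Fix $\ee>0$. If $n=1$, both shapes are discs. Shrink the squares from the
proof of Lemma~\ref{l:blocks} slightly, join them in a row by thin bands, and
round the corners. This gives a smooth closed disc of area greater than
$(1-\ee)\Vol(M,\oo)$, which by Moser's argument is symplectomorphic to a round
disc.

Let $n\ge2$. The numbers $p_a^E$ and $p_a^P$ do not change when $\oo$ is
rescaled. By Lemmas~\ref{l:blocks}, \ref{l:join} and \ref{l:wind}, we may thus
assume that $m|K|>(1-\ee)\Vol(M,\oo)$ and that $X_k$ symplectically embeds
into $M$ for all large $k$.

Given a large real number $a$, let $k$ be the least positive integer with
$a\le mk^n-k$. As $a\to\infty$ we have $k\to\infty$ and $a/k^n\to m$. Put
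$b=(\frac ak,\frac1k,\dots,\frac1k)$, and let $S$ be $E(b)$ or $P(b)$,
according to the choice of $K$. By Lemma~\ref{l:products} and (a),
\[
S\aem\sq(b)\times\Int K\subset X_k ,
\]
and so $S\aem M$. The volume of $S$ is $ak^{-n}|K|$, which tends to $m|K|$.
Hence the lower limits of $p_a^E(M,\oo)$ and $p_a^P(M,\oo)$ as $a\to\infty$
exceed $1-\ee$. Both quantities are at most $1$, and $\ee$ was arbitrary.
\end{proof}

\end{document}
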